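# Decomposing 2-connected graphs into three odd subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apart from some graphs on three vertices, every connected graph decomposes into four subgraphs with all degrees odd. We determine exactly which 2-connected multigraphs decompose into three. This gives a polynomial-time algorithm for the odd chromatic index of 2-connected graphs. It also proves a conjecture of Kano, Maezawa and Ozeki and disproves a conjecture of Yokoi.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A *bouquet* is the set of all edges joining two given vertices. A vertex is *odd*, *even* or *cubic* according to its degree. An edge-coloring is *odd at* a vertex if every color occurring there occurs an odd number of times. The *odd chromatic index* $\chi'_o(G)$ is the least number of colors in a coloring that is odd at every vertex. We call $G$ *colorable* if $\chi'_o(G)\le 3$.

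### Previous results

Pyber [9] proved that $\chi'_o\le4$ for simple graphs, and that connected graphs of even order are colorable. Petruševski [7] extended the bound 4 to all connected graphs except two families on three vertices, whose indices are 5 and 6. Liu, Petruševski and Yang [4] showed that the fourth color is needed on at most one edge. Kano, Katona and Varga [2] decide in polynomial time whether $\chi'_o\le2$.

The remaining problem is to determine which graphs are colorable [3, 8]. This was done for subcubic graphs by Atanasov, Petruševski and Škrekovski [1], and for subdivisions of graphs with all degrees odd by Petruševski and Škrekovski [8].

Kano, Maezawa and Ozeki [3] recently proved that 4-connected simple graphs are colorable, and left the multigraph case open. They conjectured that 3-connected simple graphs of minimum degree at least 4 are colorable. They also recorded Yokoi's conjecture that 2-connected simple graphs of sufficiently large minimum degree are colorable.

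### New results

We use two local reductions.

* **(R1)** Delete two edges from a bouquet of size at least 4, or from a bouquet of size 3 with an even end.
* **(R2)** Let $c_1\dots c_{2m}$ be an induced cycle of cubic vertices, and let $e_i$ be the third edge at $c_i$. Delete $c_1$ and $c_2$. If $m\ge2$, reattach $e_1$ to $c_3$ and $e_2$ to $c_{2m}$. If $m=1$, join $e_1$ and $e_2$ into one edge, and discard it if it is a loop. This rule is not applied if it would leave a single vertex.

A *piece* is a component of the subgraph induced by the odd vertices. The edges leaving it are its *legs*, and their outer ends are its *terminals*. A piece is *basic* if it has one of the following two forms.

* **Clique or square.** It has even order, and its underlying simple graph is complete or a 4-cycle. It has one or two terminals, each adjacent to all its vertices.
* **Ladder.** It consists of two paths of single edges, the *rails* $a_1\dots a_k$ and $b_1\dots b_k$ with $k\ge2$, and a nonempty bouquet $a_ib_i$, a *rung*, for each $i$. A terminal $x$ is adjacent to $a_1$ and $b_1$. A terminal $y$, possibly equal to $x$, is adjacent to $a_k$ and $b_k$. There are no other adjacencies to terminals.

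For distinct even vertices $x,y$, let $\mu(x,y)$ be the number of edges at $x$ that go to $y$ or to a piece whose terminals are exactly $x$ and $y$.

**Theorem 1.** *Let $G$ be a 2-connected graph of odd order, and obtain $G'$ by applying reductions until none applies. Then $G$ is not colorable if and only if every piece of $G'$ is basic and every number $\mu(x,y)$ in $G'$ is even.*

**Theorem 2.** *Let $G$ be a nontrivial connected graph whose blocks all have odd order. Then $G$ is not colorable if and only if no block is colorable and, at every cut vertex, the degrees in the incident blocks are either all even, or one odd and the others equal to 2.*

An *even splitting* expresses a graph as the union of two connected subgraphs of even order that share exactly one vertex, this vertex having even degree in both.

**Corollary 3.**

1. *$\chi'_o$ is computable in polynomial time for all connected graphs without an even splitting, and in particular for all 2-connected graphs.*
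2. *A 3-connected simple graph $G$ is not colorable if and only if it has a vertex $v$ of degree 4 such that all other vertices are cubic and $G-v$ is bipartite. In particular, the Kano–Maezawa–Ozeki conjecture holds.*
3. *Yokoi's conjecture is false.*
4. *A 2-connected Eulerian graph of odd order is not colorable if and only if all its bouquets have even size. Hence there are non-colorable multigraphs of arbitrarily high connectivity.*

We do not settle the complexity of colorability for graphs that have an even splitting.

## 2. Tools

The colors are $1,2,3$. For a vertex set $X$, let $d(X)$ be the number of edges leaving $X$. We regard these edges as pendant. A *coloring of $X$* colors the edges incident with $X$ and is odd at every vertex of $X$. An odd vertex then sees one or three colors, and an even vertex sees two. For each color $c$, the handshake lemma gives

$$\#\{\text{vertices of }X\text{ that see }c\}\equiv\#\{\text{leaving edges of color }c\}\pmod 2.\tag{1}$$

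For leaving edges $e,f$, an *$e$–$f$ trail* starts with $e$, ends with $f$, and otherwise runs inside $X$. The *order* of a trail, or of any edge set, is the number of distinct vertices of $X$ that it meets. **Trails and paths are called odd or even according to their order.**

We use the following standard facts. The method of combining F1 and F2 comes from [6, 7, 9].

* **F1.** If $T$ is a vertex set of even size in a tree, then the tree contains a unique *$T$-join*, an edge set whose vertices of odd degree are exactly those of $T$.
* **F2.** In a forest, any assignment of two colors to the edges at one vertex extends to a 2-coloring that is odd at all other vertices. In particular, forests have odd 2-colorings.
* **F3.** A connected graph of even order, or with a bridge, is colorable [7, 9].
* **F4.** If $K+xy$ is 2-connected, its vertices can be ordered from $x$ to $y$ so that every other vertex has an earlier and a later neighbor.
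* **F5.** A connected graph without a cut vertex is bipartite if all paths between some two distinct vertices have the same parity.
* **F6.** If $X$ is connected, the three paths joining three given leaving edges in a spanning tree have odd total order. (Their common vertex is counted three times, and every other vertex an even number of times.)

Call a nonempty proper vertex subset $X$ of a connected graph *free* if every assignment of colors to its leaving edges extends to a coloring of $X$. A graph with a free set is colorable: delete $X$, keep the leaving edges as pendant edges, apply F3 to each component, and extend over $X$.

The next two lemmas develop ideas used in [3] and [1], respectively.

**Lemma 4.** *Let $X$ consist of odd vertices, and let $R$ be a set of edges incident with $X$ that has even degree at every vertex of $X$. Let $\{b,c,c'\}=\{1,2,3\}$. Color the leaving edges in $R$ with $c,c'$ so that, in each component of $R$, the number colored $c$ has the parity of the order of that component. This extends to a coloring of $X$ in which exactly the edges outside $R$ have color $b$, and every vertex of $R$ sees all three colors.*

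*Proof.* By F1, extend color $c$ to a subset of $R$ with odd degree at every vertex of $R$. Give the rest of $R$ color $c'$. ∎

We call $b$ the *background*. If $R$ is a trail, its end edges receive different colors when it is odd, and equal colors when it is even.

**Lemma 5.** *Let $X$ be a connected set of cubic vertices. If $X$ is not bipartite, every assignment of colors to the leaving edges extends to a coloring of $X$. If $X$ is bipartite, an assignment extends exactly when the sums of the colors leaving the two bipartition classes agree modulo 3.*

*Proof.* A coloring is odd at a cubic vertex exactly when its three colors sum to $0$ modulo 3. This is a linear system over $\mathbb F_3$ whose matrix is the unsigned incidence matrix of $X$. Its left kernel is zero in the non-bipartite case, and is spanned by the $\pm1$ vector of the bipartition otherwise. ∎

## 3. Locked pieces and sufficiency

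We now regard a piece $Q$ on its own, as a connected set of odd vertices with at least one leg. Suppose it has one or two terminals. A coloring of $Q$ is *admissible* if no terminal receives both colors 2 and 3.

Let $t$ be the number of legs not colored 1, modulo 2. By (1) and $|Q|\equiv d(Q)$, this is also the parity of the number of vertices that miss color 1. We call $Q$ **locked** if $t=0$ for every admissible coloring. Coloring all edges 2 shows that a locked piece has even order and an even number of legs.

For a terminal $x$, an *$x$-support* is an edge set that has even degree at every vertex of $Q$, contains all legs to $x$, and has such a leg in each component. Then

$$\text{every support of a locked piece has even order.}\tag{2}$$

Indeed, apply Lemma 4 with background 3, coloring 1 the other legs of the support and choosing the legs to $x$ to meet the parity condition. The coloring is admissible, and color 1 occurs exactly at the vertices of the support.

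**Lemma 6.** *A reduction preserves colorability, non-colorability and the parities of all $\mu(x,y)$. A locked piece either disappears or becomes a locked piece with the same terminals.*

*Proof.* In (R1), any odd coloring repeats a color on the bouquet, and two such edges can be deleted. Conversely, two added edges can copy the color of a parallel edge.

For (R2) with $m\ge2$, the old cycle and the new path impose the same condition in Lemma 5. For $m=1$, the condition is that $e_1$ and $e_2$ have equal colors. A discarded loop can be given any color present at its vertex.

In each case a coloring of the reduced piece lifts with the same $t$, and each $\mu(x,y)$ changes by 0 or 2. ∎

**Lemma 7.** *Basic pieces are locked.*

*Proof.* Take an admissible coloring of a clique or square. If the legs use both 2 and 3, then one terminal avoids 2 and the other avoids 3. So no vertex is monochromatic in 2 or 3, and $t=0$.

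Otherwise we may assume that the legs avoid 3. By (1), an even number of vertices see 3. The remaining vertices, also even in number, are monochromatic in 1 or 2. If $t=1$, both kinds occur, necessarily at nonadjacent vertices. Then the piece is a square, and its other two vertices see 1 and 2 but not 3. This is impossible.

In a ladder, call the pair $a_ia_{i+1},b_ib_{i+1}$ *split* if its colors differ. Suppose exactly one of two consecutive pairs is split. Then the color counts at the two ends of the rung between them differ by recoloring one edge. Both can be odd only if the degree is 1, which it is not. So either all pairs are split or none is.

It remains to show that the pair $e,f$ at an end rung is split exactly when an odd number of legs at that end are not colored 1. We may assume that these legs avoid 3.

* If $e,f$ have equal colors, join them into one edge and use the clique of order 2.
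* If their colors are 1 and 2, regard them as legs and use the same case.
* If $e$ has color 3 and $f$ has color $c\ne3$, then by (1) the end of $f$ in the rung misses 3. So both ends of the rung see $c$, and by (1) an odd number of the legs have color $c$. The number of legs at this end is even, so an odd number have color 2. ∎

**Proof of sufficiency in Theorem 1.** Suppose $G'$ satisfies the conditions and has an odd 3-coloring. Since $\mu(x,y)$ is even, the two colors at $x$ occur with the same parity $p(x,y)$ on the edges counted by $\mu(x,y)$.

The vertices $x,y$ share a color. Calling it 1 and applying Lemma 7 gives $p(x,y)=p(y,x)$. A piece with the single terminal $x$ contributes evenly to both colors, so $\sum_y p(x,y)\equiv1$ for each even vertex $x$. Summing over $x$ shows that the number of even vertices is even. This is impossible in a graph of odd order. By Lemma 6, $G$ is not colorable. ∎

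## 4. Locked pieces with one terminal

In this section all legs are colored 1 or 2, which loses no generality. Let $N$ be the set of vertices of $Q$ that have legs, and let $Q^+$ be $Q$ together with its terminal. If $Q$ is locked, then $Q^+$ is not colorable. Connectivity notions for $Q$ ignore the legs, but degrees and $d(X)$ count them.

The first lemma is a multigraph version of [3, Theorem 8].

**Lemma 8.** *A locked piece with $N=V(Q)$ is a clique or a square.*

*Proof.* A connected simple graph that is neither complete nor a cycle has two nonadjacent vertices whose deletion leaves it connected ([5, Problem 6.6(c)]; see also [3]). In an even cycle of length at least 6, take two vertices at distance 3. Thus a counterexample has nonadjacent vertices $a,b$ such that all components of $Q-a-b$ have even order.

By F1, color 3 a subgraph of $Q-a-b$ that has odd degree at all its vertices. Color all edges at $a$ with 1, all edges at $b$ with 2, and the remaining non-legs with 1. At each other vertex, color the legs to make color 2 odd. Only $b$ misses color 1, a contradiction. ∎

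**Lemma 9.** *A locked piece consisting of cubic vertices is bipartite and has at most four legs.*

*Proof.* It is bipartite by Lemma 5. If one bipartition class has three legs, color these 2 and all other legs 1. The sums modulo 3 are the same as in the all-1 coloring, so this assignment extends. It has $t=1$. ∎

**Lemma 10.** *In a 2-connected locked piece, no $x\in N$ and $u\notin N$ are joined by three edge-disjoint paths.*

*Proof.* Choose such $x,u$ and paths with the fewest edges in total. Suppose two of the paths share an inner vertex $w$. Then $w$ is joined to $x$ by three edge-disjoint paths with fewer edges: follow the two paths from $w$ to $x$, and obtain a third by going back to $u$ and using the remaining path. The same holds for $w$ and $u$, contradicting minimality. So the paths are internally disjoint.

Let $\Theta$ be their union, and extend $\Theta-u$ to a spanning tree $F$ of $Q-u$. By F1, the legs together with a subset of $F$ form a support $R_0$. Let $R_1,R_2,R_3$ be its symmetric differences with the three cycles of $\Theta$. A component of $R_i$ without a leg would be one of these three cycles, but they all contain $x$. So each $R_i$ is a support.

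The vertex $u$ lies in three of the four supports, and every other vertex lies in an even number of them. This contradicts (2). ∎

In a connected graph $K$, being joined by three edge-disjoint paths defines an equivalence relation. For one of its *classes* $Y$, the components of $K-Y$ are the *branches* of $Y$. A branch has at most two edges to $Y$. Otherwise one of its vertices would have three edge-disjoint paths to $Y$, and so would belong to $Y$.

Suppose $K$ has no cut vertex. Then a vertex of degree at least 3 in $K$ lies in a class $Y$ with $|Y|\ge2$. Each branch of such a class has exactly two edges to $Y$, with distinct ends in $Y$. Replacing every branch by a *virtual edge* between these ends gives the *torso* of $Y$. It is 3-edge-connected and has the same degrees as $K$ on $Y$.

A *figure-eight* is the union of two cycles with exactly one common vertex. Cycles of length 2 are allowed.

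**Lemma 11.** *Let $H$ be 3-edge-connected, with a vertex $u$ of degree at least 5. Suppose $H-g$ has no cut vertex and no figure-eight contains the edge $g$. Then $H$ has two vertices.*

*Proof.* We first find a tree $F\subseteq H-u$, three edges from $u$ to $F$, and a further path from $u$ to $F$ that contains $g$ and has no inner vertex in $F$. If $g$ is incident with $u$, take a spanning tree of $H-u$. Otherwise take a cycle $C$ through $u$ and $g$, extend $C-u$ to a spanning tree of $H-u$, and delete $g$. One of the two resulting trees receives three edges from $u$.

The four attachment points cannot be paired by disjoint paths of $F$, since this would give a figure-eight containing $g$. Hence some $w\in F$ is joined to $u$ by four internally disjoint paths $P_1,\dots,P_4$, with $g\in P_4$.

A component of $H-u-w$ meets at most one of these paths. Otherwise some path joins inner vertices of $P_i$ and $P_j$ and is otherwise disjoint from all four. It splits $P_i\cup P_j$ into a cycle through $u$ and a cycle through $w$. Each forms a figure-eight with the other two paths, and one of these figure-eights contains $g$.

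A component missing $P_4$ has at least three edges to $\{u,w\}$, so it gives a cycle through exactly one of $u,w$. This cycle forms a figure-eight with $P_4$ and a suitable $P_i$. Therefore, if $|H|>2$, then $H-u-w$ is connected and meets $P_4$, while $P_1,P_2,P_3$ are single edges. Consequently no cycle through $g$ contains exactly one of $u,w$.

Delete the bouquet $uw$. The blocks of the remaining graph form a chain from $u$ to $w$. The edge $g$ is not a bridge of this graph, since $H-g$ has no cut vertex. Any block adjacent to the block of $g$ must be a single edge, or there would be a figure-eight containing $g$. There cannot be two such blocks, by 3-edge-connectivity.

So some cycle in the block of $g$ contains $g$ and one of $u,w$, and hence both. A path in $H-u-w$ joins its two $u$–$w$ arcs. This gives a cycle through $g$ and exactly one of $u,w$, a contradiction. ∎

Consider the following condition on $Q$.

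$(*)$ *Bouquets inside $Q$ have size at most 3, each vertex has at most two legs, and there is no induced even cycle of cubic vertices.*

**Proposition 12.** *A locked piece with one terminal is basic if it has order 2 or satisfies $(*)$.*

*Proof.* If $|Q|=2$, then (2) shows that both vertices have legs. Let $|Q|\ge4$, and use induction on $|Q|$.

**Step 1. The cubic vertices induce a forest, and $d(X)\ge3$ for every nonempty proper subset $X$ of $V(Q)$.**

The graph $Q^+$ has no bridge and no free set. By Lemma 5 it has no induced odd cycle of cubic vertices, which proves the first assertion.

If $d(X)=2$, then $X$ is connected. Regard it as a piece with two legs and one terminal. It is locked, since otherwise permuting colors shows that it is free. By induction it is basic, so it has two vertices with one leg each. By $(*)$ it is then a 2-cycle of cubic vertices, a contradiction.

**Step 2. Cuts with two edges.**

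A *2-cut* $\{e,f\}$ is an edge cut of $Q$ with two connected sides. Both sides have legs, by Step 1. A side *realizes* $(c,c';t)$ if it has a coloring in which $e,f$ have colors $c,c'$ and the number of legs colored 2 has parity $t$. If both sides realize the same colors, their values of $t$ agree.

Exchanging colors 1 and 2 on a side adds its number of legs to $t$. That number has the parity of the order of the side. We show that each 2-cut has one of three types.

*Type O: the sides have odd order.* An even $e$–$f$ trail in one side would realize $(2,2;0)$ with background 1, whereas the all-2 coloring of the other side realizes $(2,2;1)$. So all $e$–$f$ trails in both sides are odd. Each side therefore realizes
$$(1,1;0),\ (2,3;0),\ (3,2;0),\ (2,2;1),\ (1,3;1),\ (3,1;1).$$
These are exactly the triples realized by one cubic vertex with a leg.

*Type A: the sides have even order, and all $e$–$f$ trails in both sides are even.* Each side realizes $(c,c;0)$ for every $c$. By F6, one of $e,f$ has an even path to a leg and the other has an odd path to a leg. With background 1, the even path yields $(1,2;1)$ and $(2,1;1)$. The odd path shows that the side has a *soft edge* among $e,f$: this edge can be colored 3 and the other one either 1 or 2, with $t=1$ in both cases.

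*Type B: the sides have even order, and one has an odd $e$–$f$ trail.* With background 2, that side realizes $(3,1;0)$ and $(1,3;0)$. So in the other side every trail from $e$ or $f$ to a leg is even. By F6 the other side also has an odd $e$–$f$ path, and so the same conclusion holds in both sides. Each side realizes $(1,1;0)$, $(2,2;0)$, $(1,2;1)$ and $(2,1;1)$.

**Step 3. Both sides of a bridge $e$ have odd order and realize $(3;1)$.**

Suppose the sides have even order. Each then has an odd number of legs, at least three. Coloring one side monochromatically shows that the other side $X$, with $e$ regarded as a leg, is locked.

We claim that $X$ has an odd path from $e$ to another leg. This is clear if the end of $e$ has a leg. Otherwise $X$ satisfies $(*)$ and has order at least 4, so it is basic by induction. A clique or square has such a path of order 3. In a ladder, one of the two vertices of the far end rung is reached by an odd path.

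Thus each side realizes $(3;1)$ and, after exchanging 1 and 2, also $(3;0)$. This is a contradiction, so the sides have odd order and an even number of legs.

By F1 and Lemma 4, any connected set with an even number of legs has a coloring in which all its other leaving edges have color 3. Call such a coloring *standard*. If a standard coloring of a side $X$ had $t=0$, then $X$ would realize $(c;0)$ for every $c$. Color $Q^+-X$, with $e$ pendant, by F3, using colors 1 and 2 at the terminal. Extending over $X$ gives total $t=1$, a contradiction.

**Step 4. Every cut vertex $s$ of $Q$ is cubic, and two of its edges form a 2-cut of type B.**

The *parts* at $s$ are the components of $Q-s$ and the individual legs at $s$. Let a part have $d$ edges at $s$ and $\ell$ legs. A coloring of the part *supplies* the binary vector $\alpha\beta t$, where $\alpha$ and $\beta$ count its edges at $s$ colored 2 and 3.

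Every part supplies $000$. Hence distinct parts cannot supply vectors with sum $111$, since that would be a coloring of $Q$ with $t=1$. The following vectors are available, with $d,\ell$ read modulo 2.

* Every part supplies $d0\ell$, by the all-2 coloring.
* A part with a leg supplies $101$ or $011$, using a path to that leg.
* A component with $d=1$ has even $\ell$ and supplies $100$ and $011$, by Step 3.
* A component with $d\ge2$ supplies $110$ and $d1\ell$.

For the last item, two edges at $s$ are joined by an odd path in the component. This follows from F6 if $d\ge3$. If $d=2$, it follows from Step 2, since the opposite side has a trail of order 1. The path supplies $110$, and exchanging 1 and 2 gives $d1\ell$.

Suppose a component has odd $\ell$, so that $d\ge2$. If $d$ is odd, it supplies $111$. If $d$ is even, it supplies $001$ and $011$, while another component supplies $110$ or $100$. Both are impossible. So all components have even $\ell$, and the number of components with odd $d$ is odd. These supply $100$, and those with even $d$ supply $010$.

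Suppose three components have odd $d$. None has $d=1$, because $011+100=111$. Any two of them therefore jointly supply both $100$ and $010$. Choosing two that differ from some part with a leg gives a contradiction. So exactly one component $D_1$ has odd $d$. Let $D_2$ be another component. No third part has a leg, and in particular $s\notin N$.

Standard colorings of the components combine to a coloring of $Q$. So for some $\pi$, the component $D_1$ supplies $01\pi$ and the others jointly supply $00\pi$. If $\pi=0$, then $D_1$ supplies both $100$ and $010$, so it contains all the legs. But then $D_2$ also supplies both vectors, by exchanging 2 and 3, which is impossible.

Hence $\pi=1$. Now $D_1$ cannot supply $110$, so it is attached by a bridge $e$. There is no third component, because $011+110+010=111$.

Put $X=D_2\cup\{s\}$. Every trail in $X$ from $e$ to a leg is odd, since $D_1$ realizes $(2;0)$. Let $B$ be the block of $Q[X]$ containing $s$. For $w\in B$, let $X_w$ be the component of $Q[X]-E(B)$ containing $w$. Choose $w$ such that $X_w$ has a leg, and note that $w\ne s$. All $s$–$w$ trails in $B$ have the same parity. Thus $B$ is bipartite, and after adding a new edge $g=sw$, no figure-eight of $B+g$ contains $g$.

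Suppose $s$ has at least four edges to $D_2$. The class of $s$ in $B+g$ contains $w$. Lemma 11, applied to its torso, shows that this class is $\{s,w\}$. This determines $w$ uniquely, so no other $X_{w'}$ has a leg. A branch of $\{s,w\}$, together with its sets $X_{w'}$, would contradict Step 1. So $B$ is a bouquet of size at least 4, contrary to $(*)$.

Therefore $s$ has two edges to $D_2$, and they form a cut of type B.

**Step 5. There is no cut of type B. Hence $Q$ is 2-connected.**

Let $X$ be a side of such a cut, and let $p,q\in X$ be the ends of $e,f$. Neither has a leg. By the triples listed for type B, the side $X$ is locked when $e,f$ are regarded as legs. It satisfies $(*)$, so it is basic.

Suppose $p\ne q$. Then $|X|\ge4$, and all trails from $e$ or $f$ to an original leg are even. So $X$ is a square or a ladder. Of its four vertices with legs, $p,q$ lie in one bipartition class and the other two lie in the other class. By Step 1, $X$ has a bouquet of size at least 2.

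Some path from $e$ or $f$ to an original leg contains exactly one end of this bouquet. In a square, take a suitable edge. In a ladder, take a rail, followed if necessary by an edge of an end rung other than the bouquet. Adding two edges of the bouquet makes the trail odd, a contradiction.

So $p=q$, and this vertex is a cut vertex, hence cubic. The same holds on the other side. Then $e,f$ form a 2-cycle of cubic vertices, a contradiction.

**Step 6. Classes containing a non-cubic vertex.**

By Lemma 8 we may assume $N\ne V(Q)$. By Lemma 10, each class lies inside $N$ or is disjoint from it. So every class has a branch, and each branch is a side of a cut of type O or A.

For such a cut, the $e$–$f$ trails in the two sides all have the same parity. Hence $Q$ is bipartite by F5, and no figure-eight contains an edge of a 2-cut.

Let $Y$ be a class containing a vertex of degree at least 5. This vertex has at least three non-leg edges, so $|Y|\ge2$. Let $H$ be the torso.

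*Case 1: $Y\cap N=\emptyset$.* By Step 1 there are two virtual edges $g,g'$. If the bridgeless graph $H-g$ had a cut vertex, the block containing $g'$ and an adjacent block would give a figure-eight containing $g'$. So Lemma 11 applies, and $Y=\{u,w\}$.

If one branch had type O, bipartiteness would force every edge of $H$ to represent a branch of type O. The number of these edges is odd, so $|Q|$ would be odd. Thus all branches have type A.

Suppose there are three branches. We may assume that two have a soft edge at $u$. Writing the color at $u$ first, use $(3,1;1)$, $(3,2;1)$ and $(1,2;1)$ on the three branches. Color two further edges of $H$ with 2 and 3, and the rest with 1, using $(c,c;0)$ on virtual edges. This is odd at $u$ and $w$ and has $t=1$, a contradiction.

So $Y$ has exactly two branches, both of type A, and $uw$ is a bouquet of size 3. Call $Y$ an *inner rung*.

*Case 2: $Y\subseteq N$.* Replace each branch of type O by a cubic vertex with a leg, and each branch of type A by an edge. By Step 2, the resulting piece $Q'$ is locked and bipartite. By Lemma 8, its underlying graph is $K_2$ or $C_4$.

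Suppose some branch $D$ has type A. Let its soft edge $e$ end at $p\in Y$, and let its other edge $f$ end at $q\in Y$. No coloring of $Q-D$ can give $e$ color 3 and $f$ color 1 while $q$ sees color 3. Otherwise, recoloring $f$ with 2 and switching the color of one leg at $q$ gives a second coloring with the opposite $t$, and both extend over $D$ with $t=1$ on $D$.

However, such a coloring exists in two situations.

* If $Q'$ is the 4-cycle $pqrr'$, give color 3 to $e$ and to one edge $qr$.
* If $Q'$ has two vertices and there is a second branch, give color 3 to both soft edges. If both end at $p$, also give color 3 to a third edge of $H$.

In each situation, give color 2 to one leg at each vertex of $Q'$ that sees 3, use color 1 elsewhere, and extend over the branches other than $D$ by Step 2. We conclude that $Y$ consists of two adjacent vertices and has only the branch $D$. Call it an *end rung*.

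If no branch has type A, then $Q'$ is a square. Two branch vertices in it would leave $H$ with only two edges. So $Y$ has one branch, and its underlying graph is a path on three vertices. Call it a *path class*.

**Step 7. $Q$ is a ladder.**

In each inner rung, end rung and path class, replace the internal bouquets by single edges. In end rungs and path classes, also leave exactly one leg at each vertex. All vertices of the resulting piece $Q^\circ$ are cubic.

A coloring of $Q^\circ$ lifts to $Q$ with the same set of colors at every vertex. To see this, copy the color of each edge to its whole bouquet, with one exception: if the edge has color 3 and both ends in $N$, give the additional edges color 1. Then choose the colors of the legs to restore oddness. Hence $Q^\circ$ is locked, and it has at most four legs by Lemma 9.

Each side of a cut of type A contains at least two legs of $Q^\circ$. If a path class existed, its branch $D$ would contain just one, so $D$ would contain no rung or path class. Then $D$ would be a tree of cubic vertices with $d(D)=3$, that is, a single vertex. This would give $N=V(Q)$.

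So all non-cubic vertices lie in rungs. There is at least one rung, since $Q$ has a cycle. Each cut between a rung and one of its branches has exactly two legs of $Q^\circ$ on each side. These cuts do not cross, because each rung lies within one branch of any other rung. Their sides containing a fixed leg therefore form a chain.

This chain partitions $Q$ into consecutive sets $S_1,\dots,S_k$ of even order, with legs only in the first and last. Each $S_i$ is a rung, or a forest of cubic vertices with $d(S_i)\le4$. In the latter case it consists of two adjacent vertices, and $d(S_i)=4$. Since $Q$ has no bridge, each of these two vertices has one edge in each direction, counting legs at the ends. Thus $Q$ is a ladder. ∎

## 5. Locked pieces with two terminals

**Proposition 13.** *A locked piece $Q$ with two terminals $x,y$, in a graph to which no reduction applies, is basic.*

*Proof.* After identifying $x$ and $y$, the piece is still locked. Step 1 above does not use the bound on legs, so its conclusions hold for $Q$. Deleting two legs at each vertex with three or four legs gives a locked one-terminal piece $\widetilde Q$.

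Suppose $\widetilde Q$ has an induced cycle $C$ of cubic vertices. Call a vertex of $C$ *special* if it is not cubic in $Q$. There is at least one. A special vertex has two non-leg edges and three legs, and it is adjacent to both terminals.

Any colors on its two non-leg edges extend to its legs so that it sees all three colors, with colors $1,2$ going to $x$ and $1,3$ going to $y$. Indeed, by symmetry let the legs go to $x,y,y$. Use $(2,1,3)$ if the two colors are equal. Otherwise use $(1,1,1)$, $(2,1,1)$ or $(1,1,3)$, according as the missing color is 1, 2 or 3.

If all vertices of $C$ are special, then $Q=C$, and $Q$ is basic by Lemma 8. Otherwise take a maximal path $P$ of non-special vertices in $C$. Apply Step 1 to the union of $P$ and the legless components of $Q-P$. It gives a vertex $u\in P$ whose edge outside $C$ begins a path to a leg that avoids $P-u$.

Color this path alternately 2 and 3, ending with 2 if the leg goes to $x$ and with 3 if it goes to $y$. Color everything else 1. Recolor the edges of $C$ incident with $P$, working outward from $u$, to make $u$ monochromatic and the other vertices of $P$ odd. Finally repair the adjacent special vertices using their legs. Only $u$ misses color 1, a contradiction.

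We may therefore assume that $\widetilde Q$ satisfies $(*)$, so it is basic by Proposition 12. Let $A$ and $B$ be the sets of neighbors of $x$ and $y$ in $Q$. We use (2) repeatedly. Supports below are $x$-supports, and F1 completes them inside connected sets.

*Case 1: $\widetilde Q$ is a clique or square, and $A\cap B\ne\emptyset$.* Suppose every component of $Q[A]$ meets $B$. Using one leg to $y$ in each component if parity requires it, we obtain a support with vertex set $A$. If $u\notin A$ has a neighbor in $A$, we also obtain one with vertex set $A\cup\{u\}$, using a leg at $u$. Hence $A=V(Q)$.

One of $Q[A],Q[B]$ is connected. Applying the preceding argument first to that set and then to the other gives $A=B=V(Q)$.

*Case 2: $\widetilde Q$ is a clique or square, and $A\cap B=\emptyset$.* First suppose both sets are connected.

If the number of legs to $x$ is odd, then $A\cup\{u\}$ carries a support for every $u\in B$ adjacent to $A$. So does $A\cup\{u,u'\}$ for any neighbor $u'\in B$ of $u$. Thus $|B|=1$, and symmetrically $|A|=1$. Then $Q$ is a 2-cycle of cubic vertices, which is reducible.

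If the number is even, then $A$ carries a support, so $|A|$ is even. No $u\in B$ has two edges to $A$, since $A\cup\{u\}$ would also carry a support. Hence $Q$ is a ladder with two rungs.

If one of the sets is disconnected, then $A=\{a,a'\}$ and $B$ are opposite pairs of a square. There is then a support of order 3. If both $a,a'$ have one leg, join them through a vertex of $B$. If only one has one leg, continue from it to a leg at a neighbor. If both have two legs, then $a$ lies on a multiple edge, and we use two of its parallel edges.

*Case 3: $\widetilde Q$ is a ladder with $k\ge3$.* We must show that each end is adjacent to only one terminal. Otherwise we may assume $a_1\in A$ and $b_1\in B$.

Suppose $a_k,b_k$ have a common terminal. Give color 3 to all edges at $a_2$ and to one leg $b_1y$. Give color 2 to $b_1b_2$ and to one leg $a_1x$. Continue from $a_2a_3$ along the rail with alternating colors. Exit to the common terminal from $a_k$ or through $b_k$, whichever ends in 2 for $x$ or in 3 for $y$. Color everything else 1. Only $a_2$ misses color 1, a contradiction.

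So $a_k,b_k$ have no common terminal. By symmetry, neither do $a_1,b_1$. Thus $A$ has exactly one vertex at each end.

If one of these, say $a_1$, has two legs, then $a_1b_1$ is a multiple edge and there is a support containing $a_1$ but not $b_1$. Otherwise the two legs to $x$ can be joined by a path containing exactly one end of some multiple rung, and such a rung exists by Step 1. In both cases, adding two parallel edges increases the order of a support by one. This contradicts (2). ∎

## 6. Necessity in Theorem 1

Let $G$ be non-colorable and of odd order. Its set $\mathcal E$ of even vertices has odd size.

For $v\in\mathcal E$ and a spanning tree $F$ of $G-v$, form $F^+$ by adding the edges at $v$ as pendant edges with distinct new ends. In $F^+$, let $J$ be the join of these new ends, and let $L$ be the $(\mathcal E-v)$-join.

**Lemma 14.** *$J$ and $L$ have no common edge and no common odd vertex of $G$.*

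*Proof.* Give the forest $R=J\triangle L$ an odd coloring with 1 and 2, and color all other edges 3. This is odd away from $v$, and all edges at $v$ lie in $R$. So both colors occur an even number of times at $v$.

If $e\in J\cap L$, then $e\notin R$, and we exchange 1 and 2 on one side of $F^+-e$. If $J\cap L=\emptyset$ and $h\in J$, $e\in L$ meet at an odd vertex, we exchange 1 and 2 on $h$, on $e$, and on everything beyond them in $F^+$. Either operation preserves oddness away from $v$ and recolors an odd number of edges at $v$. This would color $G$. ∎

From now on in this section, $G$ is 2-connected.

**Lemma 15.** *Let $W$ be a union of components of $G-x-y$ that contains an even vertex. Choose a color $b$, colors $c_x,c_y\ne b$, and parities with $\alpha_x+\alpha_y\equiv|W\cap\mathcal E|$. Then $W$ has a coloring in which, for each $z\in\{x,y\}$, the edges to $z$ have colors in $\{b,c_z\}$ and the number colored $c_z$ has parity $\alpha_z$.*

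*Proof.* Order $W\cup\{x,y\}$ by F4. Cutting just before or just after an even vertex of $W$ gives connected sets $X_x\ni x$ and $X_y\ni y$ with $|X_z\cap W\cap\mathcal E|\equiv\alpha_z$. In a spanning tree of $X_z$, take the join of these even vertices, together with $z$ if $\alpha_z=1$. Color it by F2 with the two colors other than $b$, using $c_z$ at $z$. Give all remaining edges color $b$. ∎

Fix $v\in\mathcal E$. For a block $B$ of $G-v$ and $w\in B$, let $X_w$ be the component of $(G-v)-E(B)$ containing $w$. Let $T_B$ be the set of $w\in B$ for which $|X_w\cap\mathcal E|$ is odd. For every $F$, the set $L\cap E(B)$ is the $T_B$-join in $F\cap B$. Call $B$ *active* if $T_B\ne\emptyset$. Thus $L$ uses only active blocks.

Every vertex $s$ of an active block meets $L$ for some choice of $F$. Indeed, order $B$ by F4 from $s$ to a neighbor $s'$, and cut the ordering so that both parts meet $T_B$ oddly. Take spanning trees of the parts together with an edge $ss'$.

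**Lemma 16.** *A piece $Q$ adjacent to $v$ meets no active block of $G-v$.*

*Proof.* Suppose it meets the active block $B$. By Lemma 14, each $s\in Q\cap B$ is nonadjacent to $v$, and every component of $G-v-s$ has an even number of edges to $v$. In particular $Q\not\subseteq B$, so some such $s$ is a cut vertex of $G-v$.

Let $D$ be a component of $G-v-s$ disjoint from $B$, and let $W$ be the union of the other components. Since $B$ is active, $W$ contains an even vertex. We claim:

$(\dagger)$ *No coloring of $D$ has all three of these properties: an odd number of its vertices miss color 1; its edges to $v$ avoid color 3; and color 2 or color 3 occurs an odd number of times on its edges to $s$.*

For such a coloring, (1) shows that the number of leaving edges not colored 1 has parity $|D\cap\mathcal E|+1$. Apply Lemma 15 to $W$ with $b=1$ and $c_v=2$. Choose $\alpha_v$ to make color 2 odd at $v$, and choose $\alpha_s,c_s$ to make both 2 and 3 odd at $s$. Then $\alpha_v+\alpha_s\equiv|D\cap\mathcal E|\equiv|W\cap\mathcal E|$, as required. This colors $G$, which proves $(\dagger)$.

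Suppose $D$ contains an even vertex. Then $(\dagger)$ also holds with $D$ and $W$ exchanged, so we may assume that $D$ has an even number of edges to $s$. Apply Lemma 15 to $D$ with $b=2$, $c_v=1$ and $\alpha_s=1$. By (1), one of the choices $c_s=1$ and $c_s=3$ violates $(\dagger)$.

So all vertices of $D$ are odd. If $|D|$ is odd, then $D$ has an odd number of edges to $s$, and the all-2 coloring violates $(\dagger)$. Hence $|D|$ is even, and $D$ has an even number of edges to each of $v$ and $s$.

Take a path from $v$ to $s$ through $D$. If its order in $D$ were odd, Lemma 4 with background 2 would violate $(\dagger)$. So its order is even.

Replace $D$ by two parallel edges $vs$. Any odd coloring of the new graph lifts to $G$. If the two edges have equal colors, color $D$ monochromatically. If they have colors $b\ne c$, use the path with background $b$ and both ends colored $c$. So the new graph is not colorable. But $B$ is still active and $s$ is now adjacent to $v$, contradicting Lemma 14. ∎

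**Proposition 17.** *If $|\mathcal E|\ge3$, then every piece has exactly two terminals and is locked, and all numbers $\mu(x,y)$ are even.*

*Proof.* **Two terminals.** A piece $Q$ has at least two terminals, by 2-connectivity. For each terminal $x$, Lemma 16 gives an $(\mathcal E-x)$-join in $G-Q-x$. So $x$ lies in the unique component of $G-Q$ that contains an odd number of even vertices.

Suppose there are three terminals. They all lie in this component. Taking a minimal tree connecting them, we can name them $x,y,z$ so that $G-Q-x$ has a $y$–$z$ path. This path and a path through $Q$ form a cycle, whose block in $G-x$ is not active.

In this block, $X_y$ therefore contains an even vertex $w\ne y$. Let $D$ be the component of $G-x-y$ containing $w$. It misses $Q$ and $z$. The vertices of $D\cup\{x,y\}$ and an $x$–$y$ path through $Q$ lie in one block of $G-z$. All neighbors of $w$ belong to this block, so it is active. This contradicts Lemma 16.

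**Locked pieces.** Suppose a piece $Q$ with terminals $x,y$ has an admissible coloring with $t=1$. Choose $c_z\ne1$ so that its legs to $z$ use colors in $\{1,c_z\}$. Apply Lemma 15 to $G-Q-x-y$ with $b=1$, choosing $\alpha_z$ to make $c_z$ odd at $z$. This is allowed because $\alpha_x+\alpha_y\equiv1\equiv|\mathcal E|-2$. Coloring any edges $xy$ with 1 completes a coloring of $G$, a contradiction.

**Parity.** Let the *skeleton* $S$ be the simple graph on $\mathcal E$ in which $xy$ is an edge when $\mu(x,y)>0$. It is 2-connected. Locked pieces have an even number of legs, so $\mu(x,y)\equiv\mu(y,x)$. Call $xy$ *marked* if this number is odd. Every vertex meets an even number of marked edges.

Let $X,Y$ partition $S-v$ into connected sets of odd size. Add to $X$ all pieces with a terminal in $X$, and add the other pieces to $Y$. This partitions $G-v$ into two connected sets. Take a spanning tree with exactly one edge between them. That edge lies in $L$, so Lemma 14 gives

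$$\sum_{x\in X}\mu(v,x)\equiv0\pmod 2.\tag{3}$$

In particular, deleting both ends of a marked edge disconnects $S$.

Suppose marked edges exist. Choose a marked edge $pq$ and a component $C$ of $S-p-q$ incident with a marked edge, with $|C|$ minimum. Let $vx$ be a marked edge with an end in $C$. The vertices outside $C\cup\{v,x\}$ lie in one component $C^*$ of $S-v-x$. The other components are proper subsets of $C$, so they meet no marked edge.

Let $xy$ be a second marked edge at $x$, so that $y\in C^*$. Take a component $D$ of $S-x-y$ not containing $v$. Order $D\cup\{x,y\}$ from $x$ to $y$ by F4, and let $w$ be the first vertex of $D$.

For both $Y=C^*$ and $Y=C^*-w$, the sets $Y$ and $X=S-v-Y$ are connected and the sum in (3) is odd. One of the two choices has $|X|$ and $|Y|$ odd, a contradiction. ∎

**Proof of necessity in Theorem 1.** If $\mathcal E=\{v\}$, then $G-v$ is a single piece. It is locked, since an admissible coloring with $t=1$ would also be odd at $v$. Otherwise apply Proposition 17. By Lemma 6, all pieces of $G'$ are locked and all its numbers $\mu(x,y)$ are even. Propositions 12 and 13 show that the pieces are basic. ∎

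## 7. Cut vertices and consequences

**Proof of Theorem 2.** Suppose the degree conditions hold and $G$ has an odd 3-coloring. At each cut vertex, the restriction to at least one incident block is odd there. This is clear if all block degrees are even. In the other case, either a block of degree 2 uses two colors there, or the block of odd degree is odd there.

If there are $k$ blocks and $r$ cut vertices, there are $k+r-1$ incidences between them. Oddness therefore fails at no more than $k-1$ incidences, and some block is colorable.

Conversely, suppose $G$ is not colorable. We use the following consequence of F1 and F2. Let $C$ be a connected set with a leaving edge $h$, and let $b\ne c$ be colors. Then $C$ has a coloring in which all leaving edges have color $b$, except that $h$ has color $c$ when $C$ contains an odd number of even vertices.

Every component $C$ of $G-s$ has even order. So the exception occurs exactly when $C$ has an odd number of edges to $s$. Call such a component *unbalanced*. If $s$ had at least two unbalanced components, we could color $G$. For an even number of them, use $c=1,2,\dots,2$ and backgrounds in $\{1,2\}$. For an odd number, use $c=1,2,3,\dots,3$. Thus each vertex has at most one.

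An odd coloring of a block now extends over the components attached at its vertices. Use a present color as the background, and use the missing color as $c$ for an unbalanced component. Hence no block is colorable.

Finally suppose that $s$ has an unbalanced component, and has even degree at least 4 in a block $B$. The same extension works for any coloring of $B-s$ in $B$ in which exactly two colors occur an odd number of times at $s$.

If $s$ is the only even vertex of $B$, such a coloring comes from F6 and Lemma 4. Otherwise let $S$ be the skeleton of $B$. Since $S$ is 2-connected, $s$ has a neighbor $x$ with $S-s-x$ connected. As in Proposition 17, the partition $\{x\},\,S-s-x$ lifts to a partition of $B-s$ into two connected sets. Each is adjacent to $s$ and contains an odd number of even vertices of $B$. Color them with $b=1$ and with $c=2$ and $c=3$, respectively, taking $h$ incident with $s$. This contradiction completes the proof. ∎

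**Proof of Corollary 3.**

**(1)** By [2], [7] and F3, it suffices to decide colorability for graphs of odd order.

For a 2-connected graph, repeatedly apply (R1) and find a shortest cycle of cubic vertices. If that cycle is odd, it is free, and the graph is colorable. If it is even, apply (R2) when permitted. Each reduction deletes edges, and the conditions of Theorem 1 can be checked in polynomial time. Theorem 2 then handles all graphs whose blocks have odd order.

If some block has even order, then $G=G_1\cup G_2$, where the $G_i$ are connected, have even order and share just one vertex $s$. As there is no even splitting, we may assume that $d_{G_1}(s)$ is odd. In each $G_i$, take a forest that is a join of its even vertices. Give all other edges a color $b$, and color the forest by F2 with the other two colors, using a color $c$ at $s$.

Use $(b,c)=(1,2)$ in $G_2$. In $G_1$, use $(2,1)$ if $d_{G_2}(s)$ is odd and $(3,1)$ if it is even. This colors $G$.

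**(2)** Let $G$ be simple, 3-connected and not colorable. If it had at least three even vertices, Proposition 17 would give either a separating pair of terminals or an even bouquet. So it has a unique even vertex $v$.

Each component induced by the cubic vertices is bipartite, since it is not free, and has at least three leaving edges. Rule (R2) replaces it by another such component with the same leaving edges, and (R1) never applies. Hence $G'$ has the same non-cubic vertices as $G$, and no two of them are joined by parallel edges.

Suppose the basic piece of $G'$ has a non-cubic vertex $a$. If the piece is a clique of order at least 4, it has no cubic vertex. Then $G'$ is a simple complete graph of odd order, all of whose degrees are even, which is impossible. Otherwise $a$ lies on a multiple edge whose other end is cubic. This is impossible in a square or ladder, where every vertex has three distinct neighbors. In a piece of order 2, it would require at least four parallel edges at a cubic vertex.

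So all vertices except $v$ are cubic. By Lemma 9, $G-v$ is bipartite and $d(v)=4$. Conversely, in such a graph, counting edges modulo 3 shows that $v$ has two neighbors in each bipartition class. By Lemma 5, the two classes receive equally many legs of color 2, so the piece is locked. These are the examples of [3, Theorem 10].

**(3)** Take three independent vertices. For each pair of them, add a separate $K_{2k}$ completely joined to that pair. The resulting graph is simple and 2-connected, with order $6k+3$ and minimum degree $2k+1$. Its three pieces are basic, and each $\mu(x,y)$ equals $2k$. By Theorem 1 it is not colorable.

**(4)** An Eulerian graph has no pieces, and $\mu(x,y)$ is the size of the bouquet $xy$. So Theorem 1 gives the characterization. Doubling every edge of a large complete graph of odd order gives arbitrarily high connectivity. ∎
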